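\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\del}{\partial}
\newcommand{\ddc}{\mathrm{dd}^c}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Commuting endomorphisms of $\pr^2$: a short proof]
{A short proof of Kaufmann's theorem on commuting endomorphisms of $\pr^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

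\begin{document}

\begin{abstract}
Kaufmann showed that two commuting endomorphisms of $\pr^2$ with
multiplicatively dependent degrees and no common iterate are Latt\`es maps or
homogeneous lifts of Latt\`es maps of $\pr^1$. We give a shorter proof. Outside
the Latt\`es case, the local symmetries of the Green current determine its
potential, and the resulting formula produces an Euler vector field for which
both maps are homogeneous.
\end{abstract}

\maketitle

\section{Introduction and main result}

Commuting maps have been studied since the beginnings of holomorphic dynamics.
For rational functions, the equation $f\circ g=g\circ f$ was investigated by
Fatou \cite{fatou}, Julia \cite{julia} and Ritt \cite{ritt}, and later by
Eremenko \cite{eremenko}. Its solutions of degree at least $2$ without a common
iterate are quotients of affine maps of $\C$.

Dinh and Sibony \cite{ds-permutables} obtained the analogous result on $\pr^k$
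when the two degrees are multiplicatively independent. Recently Ji, Song and Xie
\cite{jsx} extended it to polarized endomorphisms, and Nie and Zhao
\cite{nie-zhao} treated commuting skew products. On $\pr^2$, the case of
dependent degrees is the following theorem of Kaufmann \cite{kaufmann}. We know
of no proof besides the original one, and our purpose is to give a simpler one.

\begin{theorem}[Kaufmann]\label{thm:main}
Let $f,g$ be commuting holomorphic endomorphisms of $\pr^2$, of degrees
$d_f,d_g\geq2$. Suppose that $d_f^{m_0}=d_g^{n_0}$ for some $m_0,n_0\geq1$ and
that
\begin{equation}\label{eq:star}\tag{$\star$}
f^m\neq g^n\quad\text{for all } m,n\geq1 .
\end{equation}
Then one of the following holds.
\begin{enumerate}
\item Both $f$ and $g$ are Latt\`es maps of $\pr^2$.
\item In a common affine chart $\C^2$, both $f$ and $g$ are homogeneous
polynomial maps, and they induce Latt\`es maps on the line at infinity.
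\end{enumerate}
\end{theorem}

Here an endomorphism of $\pr^k$ of degree $d$ is a \emph{Latt\`es map} if it
lifts to an affine map with linear part $\sqrt d\,U$, $U$ unitary, through a
ramified covering $\C^k\to\pr^k$ whose fibers are the orbits of a complex
crystallographic group.

The proof runs as follows. At a repelling periodic point of $f\circ g$ in the
Julia set, the common Green current $T$ is invariant under a circle of rotations
(Section \ref{sec:rotations}). We choose such a point where the vector fields
preserving $T$ span as much as possible, and we rescale these fields. If $f$ and
$g$ are not Latt\`es maps, the pull-back of $T$ by the Poincar\'e map
$\varphi:\C^2\to\pr^2$ then has a potential of one of the forms
\[
\psi(|z|^2-\im w),\qquad |z|^2+v(w),\qquad \|\im(z,w)\|
\]
(Section \ref{sec:killing}). The second is excluded by an intersection number
and the third by Plancherel's formula. In the first case $\del/\del w$ descends
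to a holomorphic vector field on $\pr^2$, which turns out to be an Euler field
(Section \ref{sec:models}).

Several ideas are borrowed. Using Poincar\'e maps to produce continuous
symmetries, and choosing a point where these have maximal dimension, is the
method of \cite{eremenko,ds-permutables,kaufmann}. The compactness of the group
of rotations, the descent of $\ddc|z|^2$ and the use of a vanishing
self-intersection come from \cite{kaufmann}; a related descent is carried out in
\cite{tapiero}. The hypersurface $\im w=|z|^2$ and its affine symmetries appear
in \cite{bl-spherical,dinh,kaufmann}.

The simplification comes from computing the current $T$, where \cite{kaufmann}
laminates the measure $T\wedge T$, and from constructing the Euler field
directly. No reduction to polynomial maps is needed, nor is Dinh's theorem
\cite{dinh}, on which the original proof of (2) rests. We also do without
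resonant normal forms, Zalcman's lemma, Ahlfors currents, equidistribution
towards $T$, the classification of totally invariant curves, Alexander's theorem
and the Berteloot--Dupont theorem. Beyond the basic properties of $T$, the only
dynamical results we quote are Theorems \ref{thm:equi} and \ref{thm:bl}, both of
which are also used in \cite{kaufmann}.

\section{Green currents: general facts}

A reference for this section is \cite{ds-survey}. We use
$\ddc=\frac i\pi\del\bar\del$, and $A\asymp A'$ means that $A/A'$ lies between
two positive constants.

Let $f$ be an endomorphism of $\pr^k$ of degree $d\geq2$ and $F$ a homogeneous
lift. The \emph{Green function} $G=\lim d^{-n}\log\|F^n\|$ is continuous and
plurisubharmonic (p.s.h.) on $\C^{k+1}\setminus\{0\}$. It satisfies
$G(cx)=G(x)+\log|c|$, so $e^{G(x)}\asymp\|x\|$. The current $\ddc G$ descends to
the \emph{Green current} $T$ on $\pr^k$. This is the only positive closed
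$(1,1)$-current of mass $1$ with bounded local potentials such that
$f^*T=d\cdot T$. The \emph{Julia set} $J$ is the support of $\mu=T^k$, and
$f^{-1}(J)=J$.

Wedge products of positive closed $(1,1)$-currents with bounded potentials give
no mass to pluripolar sets. Hence \emph{no nonempty open subset of $J$ is
pluripolar}; in particular, a holomorphic germ at a point of $J$ that vanishes
on $J$ is zero. We use this freely.

\begin{theorem}[Briend--Duval, Dinh--Sibony; see \cite{bd,ds-survey}]
\label{thm:equi}
The repelling periodic points lying in $J$ are dense in $J$. Moreover, there is
a proper algebraic set $\mathcal E$ with $f^{-1}(\mathcal E)=\mathcal E$ such
that $d^{-kn}(f^n)^*\delta_x\to\mu$ for every $x\notin\mathcal E$.
\end{theorem}

Normalizing lifts by means of $G$, as in the next lemma, is a standard device
(see \cite{ueda}).

\begin{lemma}\label{lem:lift}
Let $U$ be a ball or $\C^2$, and let $u$ be a continuous function on $U$. Every
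holomorphic map $\phi:U\to\pr^k$ with $\phi^*T=\ddc u$ has a holomorphic lift
$\Phi:U\to\C^{k+1}\setminus\{0\}$ with $G\circ\Phi=u$, and so
$\|\Phi\|\asymp e^u$. These maps $\phi$ form a normal family.
\end{lemma}

\begin{proof}
Take any lift $\Phi_0$. The function $u-G\circ\Phi_0$ is pluriharmonic, so it is
the real part of a holomorphic function $H$, and we put $\Phi=e^H\Phi_0$. These
lifts are locally uniformly bounded and bounded away from $0$, so Montel's
theorem applies.
\end{proof}

\subsection*{Commuting pairs}
Commuting endomorphisms $f,g$ have the same Green current
\cite{ds-permutables}. Indeed, $d_g^{-1}g^*T_f$ has the properties that
characterize $T_f$. Thus $g^*T_f=d_gT_f$, and therefore $T_f=T_g$.

\subsection*{Latt\`es maps}
The following criterion will be applied for $k=1$ and $k=2$.

\begin{theorem}[Berteloot--Loeb \cite{bl}]\label{thm:bl}
An endomorphism of $\pr^k$ of degree at least $2$ whose Green current is a
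smooth strictly positive form on some nonempty open set is a Latt\`es map.
\end{theorem}

\section{Rotations at repelling periodic points}\label{sec:rotations}

From now on $f$ and $g$ satisfy the hypotheses of Theorem \ref{thm:main}. The
objects $T$, $\mu$ and $J$ are common to $f$, $g$ and $f\circ g$, and $G$ is a
Green function of $f$.

\begin{proposition}\label{prop:rotation}
Let $a\in J$ be a repelling periodic point of $f\circ g$. There are an iterate
$h$ of $f\circ g$ fixing $a$, local coordinates $(z,w)$ centered at $a$, and
integers $(p,q)\neq(0,0)$ such that the rotations
\[
R_\theta(z,w)=(e^{ip\theta}z,e^{iq\theta}w),\qquad\theta\in\R,
\]
commute with $h$ and preserve $T$ near $a$.
\end{proposition}

\begin{proof}
Let $n$ be the period of $a$. The maps $f$ and $g$ send the finite set of fixed
points of $f^n\circ g^n$ to itself. They permute it, since $f^n\circ g^n$ is the
identity there. So $f^N(a)=g^N(a)=a$ for some $N\geq1$, and we put
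$h=f^N\circ g^N$. As $a$ is repelling for $h$, both $f^N$ and $g^N$ are
invertible near $a$. The germ
\[
\sigma=g^{-n_0N}\circ f^{m_0N}
\]
fixes $a$, commutes with $h$ and preserves $T$. It has infinite order by
\eqref{eq:star}.

Let $U$ be a coordinate ball around $a$ on which the inverse branches $h^{-j}$
fixing $a$ are defined and tend uniformly to $a$. For $m\in\Z$ and $j$ large,
$h^j\circ\sigma^m\circ h^{-j}$ extends $\sigma^m$ to a map $U\to\pr^2$ that
pulls $T$ back to $T$. By Lemma \ref{lem:lift}, all these maps send one smaller
ball into $U$. Hence $L=D\sigma(a)$ generates a bounded group, and we may take
$L$ diagonal and unitary.

Following Cartan, let $\chi$ be a cluster value of
$\frac1M\sum_{m=0}^{M-1}L^{-m}\circ\sigma^m$. It is tangent to the identity and
$\chi\circ\sigma=L\circ\chi$, so $\sigma=L$ in the coordinates $\chi$. The
closure of $\{L^m\}$ is an infinite closed subgroup of the diagonal torus, so it
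contains a circle. Its elements commute with $h$ and preserve $T$ on a small
bidisc.
\end{proof}

We will need to linearize $h$ only in two easy cases.

\begin{proposition}\label{prop:poincare}
Suppose moreover that $q=0$, or that the eigenvalues of $\Lambda=Dh(a)$ have the
same modulus. Then there is a holomorphic map $\varphi:\C^2\to\pr^2$ with
$\varphi(0)=a$, $D\varphi(0)=\mathrm{id}$ and
$h\circ\varphi=\varphi\circ\Lambda$, such that the $R_\theta$ preserve
$\varphi^*T$.
\end{proposition}

\begin{proof}
We first linearize $h$ by a germ that is tangent to the identity and commutes
with the $R_\theta$. If $q=0$, then $h(z,w)=(zh_1(w),h_2(w))$. By Koenigs'
theorem we may assume $h_2(w)=\kappa w$, and we replace $z$ by
$z\prod_{n\geq1}h_1(0)/h_1(\kappa^{-n}w)$. If both eigenvalues have modulus
$\lambda>1$, we use $\lim\Lambda^n\circ h^{-n}$. This limit exists because
consecutive terms differ by
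$O((\lambda+\varepsilon)^n(\lambda-\varepsilon)^{-2n})$ with $\varepsilon$
small.

Let $\varphi$ be the inverse germ. The relation
$\varphi=h^n\circ\varphi\circ\Lambda^{-n}$ extends both $\varphi$ and the
invariance of $\varphi^*T$ to $\C^2$.
\end{proof}

We call $\varphi$ a \emph{Poincar\'e map}, and fix some notation for it. Let $d$
be the degree of $h$, let $\mathcal E$ be the set given by Theorem
\ref{thm:equi} for $h$, and let $B$ be a ball around $0$ on which $\varphi$ is
injective. Put
\[
T^*=\varphi^*T,\qquad \mu^*=T^*\wedge T^*,\qquad
J^*=\supp\mu^*=\varphi^{-1}(J),
\]
so that $\Lambda^*T^*=d\cdot T^*$ and $\Lambda^*\mu^*=d^2\mu^*$.

Since $\varphi=h^n\circ\varphi\circ\Lambda^{-n}$, the map $\varphi$ is locally a
finite ramified covering. Its image is $\bigcup_nh^n(\varphi(B))$, which
contains $\pr^2\setminus\mathcal E$ by Theorem \ref{thm:equi}. Let $\Omega$ be
the image of the set of regular points of $\varphi$. It is open. Its complement
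lies in the union of $\mathcal E$ and the critical values of the $h^n$, so it is
pluripolar.

\section{Infinitesimal symmetries of the Green current}\label{sec:killing}

\begin{definition}
A \emph{Killing field} of $T$ (or of $T^*$) is a holomorphic vector field on an
open set whose local flow, in real time, preserves this current. We denote by
$V_x$ the real vector space of values at $x$ of the Killing fields defined near
$x$.
\end{definition}

The condition is the vanishing of a Lie derivative. So Killing fields are stable
under real linear combinations, brackets and locally uniform limits. A local
biholomorphism $\tau$ that multiplies the current by a positive constant carries
Killing fields to Killing fields, hence $D\tau(V_x)=V_{\tau(x)}$.

This section is devoted to the following normal forms.

\begin{proposition}\label{prop:models}
Suppose that $T$ is not smooth and strictly positive on any nonempty open set.
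Then there is a Poincar\'e map such that $\dim_\R V_x\leq3$ for all $x\in J^*$
and, in suitable linear coordinates, $T^*=\ddc u$ with $u$ of one of three
types.
\begin{enumerate}
\item[(S)] \emph{Spherical:} $u=\psi(t)$, where $t=|z|^2-\im w$ and $\psi$ is
convex and nondecreasing. Moreover $t\circ\Lambda=\kappa t$ and
$\psi(\kappa t)=d\cdot\psi(t)$ for some $\kappa>1$.
\item[(P)] \emph{Product:} $u=|z|^2+v(w)$, with $v$ subharmonic.
\item[(R)] \emph{Real:} $u=\|(\im z,\im w)\|$, the norm being Euclidean.
\end{enumerate}
\end{proposition}

We keep the hypothesis on $T$ in the two preliminary lemmas. The first one
selects the periodic point.

\begin{lemma}\label{lem:point}
The point $a$ in Proposition \ref{prop:rotation} can be chosen so that
$\dim_\R V_x\leq\dim_\R V_a\leq3$ for all $x\in J$ and, up to exchanging $z$ and
$w$, one of the following holds:
\begin{enumerate}
\item[(i)] $q=0$ and $V_a\not\subset\{z=0\}$;
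\item[(ii)] $pq\neq0$ and $V_a$ is a totally real plane.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r(x)$ be the real dimension of $V_x$ and $s(x)$ the complex dimension of
its complex span. Both are lower semicontinuous, and the possible pairs
\[
(r,s)=(0,0),\ (1,1),\ (2,1),\ (2,2),\ (3,2),\ (4,2)
\]
form a chain. So $r|_J$ and $s|_J$ are simultaneously maximal on a nonempty open
subset of $J$. We take $a$ there, by Theorem \ref{thm:equi}.

If $r(a)=4$, then near $a$ all first derivatives of the coefficients of $T$ are
linear combinations of these coefficients, with smooth factors. So $T$ is smooth
near $a$, and strictly positive somewhere because $a\in\supp(T\wedge T)$. This
is excluded, so $r(a)\leq3$.

The Killing field $X=ipz\,\del_z+iqw\,\del_w$ does not vanish identically on
$J$, so $s(a)\geq1$. Suppose that $s(a)=1$, and take a Killing field $Y$ with
$Y(a)\neq0$. Then $\det(X,Y)$ vanishes on $J$ near $a$, hence identically. Thus
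$X$ is a holomorphic multiple of $Y$, and the image of $DX(a)$ is the line
$\C\,Y(a)$. This gives (i).

Suppose that $s(a)=2$. If $pq=0$ we have (i) again. Otherwise $DX(a)$ preserves
$V_a$ and has no real eigenvalue, so $r(a)$ is even and we have (ii).
\end{proof}

In case (i) we may assume $p=1$. Proposition \ref{prop:poincare} gives a
Poincar\'e map, with $\Lambda(z,w)=(\lambda z,\kappa w)$.

\begin{lemma}\label{lem:rescale}
In case (i) there is $\beta\in\C$ such that the fields
\[
Y_c=c\,\del_z+\bar c\,\beta z\,\del_w,\qquad c\in\C,
\]
are Killing fields of $T^*$ on $\C^2$. If $\beta\neq0$, then
$\kappa=|\lambda|^2$.
\end{lemma}

\begin{proof}
Take a Killing field
$Y=\sum_{j\geq0}z^j\big(P_j(w)\del_z+Q_j(w)\del_w\big)$ near $0$ with
$P_0(0)\neq0$. Averaging $R_\theta^*Y$ against the real weight
$ce^{i\theta}+\bar ce^{-i\theta}$ gives the Killing field
\[
c\,P_0(w)\del_z+\bar c\,\big(z^2P_2(w)\del_z+zQ_1(w)\del_w\big).
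\]
The map $(z,w)\mapsto(|\lambda|z,\kappa w)$ differs from $\Lambda$ by a
rotation. Push the field forward by its $n$-th iterate and divide by
$|\lambda|^n$. On domains exhausting $\C^2$ we obtain Killing fields
\[
c\,P_0(0)\del_z+\bar c\,\beta_nz\,\del_w+o(1),\qquad
\beta_n=Q_1(0)\,(\kappa/|\lambda|^2)^n,
\]
where $o(1)$ tends to $0$ locally uniformly.

If $(\beta_n)$ were unbounded, or had two cluster values, a normalized limit or
a difference of limits would be a Killing field $bz\,\del_w$ with $b\neq0$. By
Lemma \ref{lem:lift}, the maps $\varphi(z,w+sbz)$, $s\in\R$, would form a normal
family. But they send $0$ to $a$ with unbounded derivatives. So $(\beta_n)$
converges, and its limit can be nonzero only if $\kappa=|\lambda|^2$. We let
$n\to\infty$ and rename $cP_0(0)$ as $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:models}]
Choose $a$ as in Lemma \ref{lem:point}. For a Poincar\'e map at $a$, the bound
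$\dim_\R V_x\leq\dim_\R V_a\leq3$ holds on $J^*\cap B$, hence on $J^*$ by
invariance under $\Lambda$.

\smallskip
\textbf{Case (i), $\beta\neq0$.} Rescale $w$ so that $\beta=2i$. Then
$t\circ\Lambda=\kappa t$, and the Killing fields $Y_1$, $Y_i$ and
$[Y_1,Y_i]=4\del_w$ span the real tangent spaces of the level sets of $t$. Their
flows preserve the forms $dz$ and $\del t$. So in this coframe the coefficients
of $T^*$ are distributions in $t$ alone. The rotations kill the off-diagonal
ones, which leaves
\[
T^*=\tfrac i\pi\big(A_1(t)\,dz\wedge d\bar z+A_2(t)\,\del t\wedge\bar\del t\big),
\qquad A_1,A_2\geq0 .
\]
Since $d(\del t\wedge\bar\del t)=-dt\wedge dz\wedge d\bar z$, closedness means
that $A_1'=A_2$. Therefore $T^*=\ddc\psi(t)$ with $\psi(t)=\int_0^tA_1$. The
relation $\Lambda^*T^*=d\cdot T^*$ gives $\psi(\kappa t)=d\cdot\psi(t)$. This is
(S).

\smallskip
\textbf{Case (i), $\beta=0$.} In the coframe $dz,dw$ the coefficients of $T^*$
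do not depend on $z$, and again the off-diagonal ones vanish. By closedness the
coefficient of $dz\wedge d\bar z$ is constant. It is nonzero because
$\mu^*\neq0$. Rescaling $z$ gives (P).

\smallskip
\textbf{Case (ii).} Choose linear coordinates $\zeta=x+iy$, with $x,y\in\R^2$,
in which $V_a=\R^2$ and the $R_\theta$ form the group $\mathrm{SO}(2,\R)$. The
map $\Lambda$ preserves $\R^2$ and commutes with this group, so it is a rotation
multiplied by some $\lambda>1$. Thus Proposition \ref{prop:poincare} applies. If
$Y$ is a Killing field of $T^*$ near $0$, then so is $Y(\lambda^{-n}\zeta)$,
which tends to the constant field $Y(0)$. Hence $T^*$ is invariant under real
translations.

At a point with $y\neq0$, translations and rotations give three independent
directions. Since $\dim_\R V_a=2$, it follows that $J^*\subset\R^2$, and $\mu^*$
is a multiple of Lebesgue measure on $\R^2$. Now $\Lambda^*\mu^*=d^2\mu^*$ gives
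$\lambda=d$.

Write $T^*=\frac i\pi\sum T_{jk}(y)\,d\zeta_j\wedge d\bar\zeta_k$. Closedness
reads $\del T_{1k}/\del y_2=\del T_{2k}/\del y_1$. So $(\re T_{jk})$ is a
Hessian matrix and $\im T_{12}$ is constant. This constant is $0$, because
$\lambda^2T_{jk}(\lambda y)=\lambda T_{jk}(y)$. Hence $T^*=\ddc u$ with $u=u(y)$
convex. Averaging over rotations, we may take $u$ radial with $u(0)=0$. Then
$u(\lambda y)-\lambda u(y)$ is affine, radial and zero at $0$, so it vanishes.
The quotient $u(y)/\|y\|$ is thus nondecreasing in $\|y\|$ and invariant under
$y\mapsto\lambda y$. It is therefore a constant, positive since $T^*\neq0$.
Rescaling gives (R).
\end{proof}

\section{The three models}\label{sec:models}

We fix a Poincar\'e map as in Proposition \ref{prop:models}. By Lemma
\ref{lem:lift} it has a lift $\Phi$ with $G\circ\Phi=u$ and
$\|\Phi\|\asymp e^u$.

\subsection{The spherical model}

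This is the model that leads to the second alternative of Theorem
\ref{thm:main}.

\begin{proposition}\label{prop:spherical}
In case (S) there are homogeneous coordinates in which $f$ has the form
$[x_0^{d_f}:P(x_1,x_2):Q(x_1,x_2)]$, and likewise for $g$. The restriction of
$T$ to the line $\{x_0=0\}$ is smooth and strictly positive on a nonempty open
subset of it.
\end{proposition}

The proof needs three lemmas. Recall that the Killing fields span the tangent
spaces of the level sets of $t$. So $J^*$ is a union of level sets and, since
$\dim_\R V_x\leq3$, the space $V_x$ is the tangent space of the level set at
every $x\in J^*$.

\begin{lemma}\label{lem:affine}
Let $\tau$ be a germ of biholomorphism at $x\in J^*$ such that
$\tau^*T^*=\delta T^*$ with $\delta>0$. Then $\tau$ is affine, and there are
$\alpha>0$ and $\gamma\in\R$ with
\[
t\circ\tau=\alpha t+\gamma,\qquad D\tau(\del_w)=\alpha\,\del_w .
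\]
\end{lemma}

\begin{proof}
As $\tau$ preserves $J^*$ and the spaces $V_y$, the function $t\circ\tau$ is
constant on $\{t=t(x)\}$. So is the pluriharmonic function
$\psi(t\circ\tau)-\delta\psi(t)$. This hypersurface is strictly pseudoconvex,
whereas the level sets of a nonconstant pluriharmonic function are Levi-flat at
their generic points. Hence $\psi(t\circ\tau)-\delta\psi(t)$ is constant near
$x$.

Since $T^*\neq0$ near $\tau(x)$, the function $\psi$ is strictly increasing to
the right of $t(\tau(x))$. So on some open set $t\circ\tau=\chi(t)$, where
$\chi$ is smooth and $\chi'\neq0$ because $t$ and $t\circ\tau$ are submersions.
Writing $\tau=(\tau_1,\tau_2)$ and applying $\del\bar\del$, we get
\[
d\tau_1\wedge d\bar\tau_1=\chi'(t)\,dz\wedge d\bar z
+\chi''(t)\,\del t\wedge\bar\del t .
\]
The left side has rank one. Thus $\chi''=0$, that is, $\chi(t)=\alpha t+\gamma$
with $\alpha>0$. It follows that $\del_w\tau_1=0$ and $|\del_z\tau_1|^2=\alpha$,
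so $\tau_1$ is an affine function of $z$. Finally
$\im(\tau_2-\alpha w)=|\tau_1|^2-\alpha|z|^2-\gamma$, so $\tau_2-\alpha w$ is an
affine function of $z$ as well.
\end{proof}

Let $\mathcal A$ be the group of affine automorphisms $\tau$ of $\C^2$ with
$\varphi\circ\tau=\varphi$. The relation $h\circ\varphi=\varphi\circ\Lambda$
gives $\Lambda\mathcal A\Lambda^{-1}\subset\mathcal A$.

\begin{lemma}\label{lem:group}\leavevmode
\begin{enumerate}
\item The elements of $\mathcal A$ preserve $t$ and $\del_w$.
\item If $x\in B$, $y\in J^*$ and $\varphi(x)=\varphi(y)$, then
$x\in\mathcal Ay$.
\item We have $J^*=\{t=0\}$. There are constants $0\leq m_-<m_+$ such that
$\psi(t)=m_\pm t$ for $\pm t\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\tau\in\mathcal A$. With the notation of Lemma \ref{lem:affine}, the
equality $\tau^*T^*=T^*$ gives $\alpha\psi'(\alpha t+\gamma)=\psi'(t)$ on $\R$,
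where $\psi'$ is the right derivative. This derivative is nonnegative and
nondecreasing, and it is not constant since $\mu^*\neq0$. Taking $t$ large
excludes $\alpha>1$, and the same argument for $\tau^{-1}$ excludes $\alpha<1$.
As $\psi'$ is not periodic, $\gamma=0$.

(2) The germ $(\varphi|_B)^{-1}\circ\varphi$ at $y$ preserves $T^*$ and is
invertible at some nearby point of $J^*$. By Lemma \ref{lem:affine} and analytic
continuation it belongs to $\mathcal A$.

(3) Let $x\in B\cap J^*$ be such that $\varphi(x)$ is periodic for $h$, of period
$n$. By (2) we have $x\in\mathcal A\Lambda^nx$. By (1) we get
$t(x)=\kappa^nt(x)$, so $t(x)=0$. Such points are dense in $B\cap J^*$, and
$J^*$ is invariant under $\Lambda$. Hence $J^*=\{t=0\}$.

Being invariant under the flows of the $Y_c$, the measure $\mu^*$ is a multiple
of Lebesgue measure in the coordinates $(z,\re w)$ of $\{t=0\}$. Thus
$\Lambda^*\mu^*=\kappa^2\mu^*$, and $\kappa=d$. The nondecreasing function
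$\psi(t)/t$ is then invariant under $t\mapsto\kappa t$, so it is constant on
each half-line. The two constants differ because $\psi'$ is not constant.
\end{proof}

In particular $\psi$ is Lipschitz, so $\|\Phi(z,w+s)\|\leq C\|\Phi(z,w)\|$ for
$s\in\C$ with $|s|\leq1$. Cauchy's estimate yields the Bernstein-type inequality
\begin{equation}\label{eq:bernstein}
\|\del_w\Phi\|\leq C\|\Phi\|\quad\text{on }\C^2 .
\end{equation}
Hence $\del_w\varphi$ is bounded in the Fubini--Study metric. This lets us
describe the fibers of $\varphi$ away from $J^*$, where $T^*$ may vanish and
give no information.

\begin{lemma}\label{lem:fibers}
For $y$ outside a pluripolar subset of $\C^2$ we have
$\varphi^{-1}(\varphi(y))=\mathcal Ay$.
\end{lemma}

\begin{proof}
Fix $n$, and choose $b\in B\cap J^*$ such that $\varphi(b)$ is neither in
$\mathcal E$ nor a critical value of $h^n$. Each of its $d^{2n}$ preimages under
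$h^n$ lies in $J\setminus\mathcal E$, so it has the form $\varphi(b_j)$ with
$b_j\in J^*$. Since $\varphi(\Lambda^nb_j)=\varphi(b)$, Lemma \ref{lem:group}
gives $\tau_j\in\mathcal A$ with $\Lambda^nb_j=\tau_jb$. The $d^{2n}$ maps
$\varphi_j=\varphi\circ\Lambda^{-n}\circ\tau_j$ satisfy
$h^n\circ\varphi_j=\varphi$. They take distinct values at $b$, hence at every
$y$ outside a proper analytic set. For such $y$ these values exhaust the fiber
of $h^n$, so
\begin{equation}\label{eq:fiber}
h^{-n}(\varphi(y))\subset\varphi(\Lambda^{-n}\mathcal Ay).
\end{equation}

Let $y$ satisfy \eqref{eq:fiber} for every $n$, and suppose that
$\varphi(x)=\varphi(y)$. Then $\varphi(\Lambda^{-n}x)=\varphi(y_n)$ for some
$y_n\in\Lambda^{-n}\mathcal Ay$. We have $\varphi(y_n)\to a$ and
$t(y_n)=\kappa^{-n}t(y)\to0$.

Put $e_n=(0,i\,t(y_n))$. Then $y_n+e_n\in\{t=0\}=J^*$, and
$\varphi(y_n+e_n)\to a$ by \eqref{eq:bernstein}. By Lemma \ref{lem:group}(2),
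for large $n$ there are $\rho_n\in\mathcal A$ with $\rho_n(y_n+e_n)\to0$. As
$\rho_n$ preserves $\del_w$, also $\rho_n(y_n)=\rho_n(y_n+e_n)-e_n\to0$. So for
large $n$ the points $\rho_n(y_n)$ and $\Lambda^{-n}x$ lie in $B$ and have the
same image under $\varphi$. They coincide, and
$x=(\Lambda^n\rho_n\Lambda^{-n})(\Lambda^ny_n)\in\mathcal Ay$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spherical}]
Each local inverse of $\varphi$ transports $\del_w$ to a vector field on an open
subset of $\Omega$. By Lemmas \ref{lem:group}(1) and \ref{lem:fibers}, two such
fields agree on a dense subset of their common domain. So they define a
holomorphic vector field $Z$ on $\Omega$, which is bounded by
\eqref{eq:bernstein}. Closed pluripolar sets are removable for bounded
holomorphic functions, so $Z$ extends to $\pr^2$, and
$\del_w\varphi=Z\circ\varphi$.

\smallskip
\emph{The field $Z$ is an Euler field.} Like every holomorphic vector field on
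$\pr^2$, it is induced by a $3\times3$ matrix $M$. Thus
$\del_w\Phi=M\Phi+H\Phi$ for an entire function $H$. By \eqref{eq:bernstein}, $H$
is bounded, hence constant, and we absorb it in $M$. Then
$\Phi(z,w+s)=e^{sM}\Phi(z,w)$. The image of $\Phi$ spans $\C^3$ and
$\|\Phi\|\asymp e^{\psi(t)}$, so $e^{sM}$ is bounded for $s\in\R$. Hence in
suitable coordinates $M$ is diagonal with entries $im_0,im_1,im_2$, where
$m_j\in\R$. The components of $\Phi$ are then $\eta_j(z)e^{im_jw}$, with
$\eta_j$ entire and not identically zero. Therefore
\[
\max_j\ |\eta_j(z)|\,e^{m_j(t-|z|^2)}\asymp e^{\psi(t)},
\qquad (z,t)\in\C\times\R .
\]
Letting $t\to\pm\infty$ we find $\min m_j=m_-$, $\max m_j=m_+$ and
\[
\max\{|\eta_j(z)|:m_j=m_+\}\asymp e^{m_+|z|^2}.
\]
A single entire function cannot satisfy this estimate, since its reciprocal
would be entire and tend to $0$ at infinity. So, after reordering, the three
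weights are $m_-,m_+,m_+$. Thus $Z$ is a nonzero multiple of the generator of
the flow $E_s=[x_0:e^sx_1:e^sx_2]$.

\smallskip
\emph{The maps are homogeneous.} Choose a regular point $x\in J^*$ of
$f\circ\varphi$ with $f(\varphi(x))\in\Omega$; only a pluripolar set is
excluded. Near $x$ we can write $f\circ\varphi=\varphi\circ\tau$, with $\tau$
biholomorphic and $\tau^*T^*=d_fT^*$. By Lemma \ref{lem:affine} we have
$Df(Z)=\alpha Z\circ f$ for some $\alpha>0$, on an open set and hence on
$\pr^2$. That is, $f\circ E_s=E_{\alpha s}\circ f$.

Write $f=[F_0:F_1:F_2]$. The last relation says that, in the variables
$(x_1,x_2)$, the polynomial $F_0$ is homogeneous of some degree $\ell$, while
$F_1$ and $F_2$ are homogeneous of degree $\ell+\alpha$. As $f$ is defined at
$[1:0:0]$, we have $\ell=0$. As it is defined on $\{x_0=0\}$, we have
$\alpha=d_f$. This is the required form, and the same argument applies to $g$.

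\smallskip
\emph{The line at infinity.} For $t\geq0$ we have
$G(e^{-im_+w}\Phi)=m_+t+m_+\im w=m_+|z|^2$. Letting $\im w\to-\infty$ gives
\[
G(0,\eta_1(z),\eta_2(z))=m_+|z|^2 .
\]
So the map $[0:\eta_1:\eta_2]$ pulls $T$ back to $m_+\ddc|z|^2$. In particular
it is not constant, and the restriction of $T$ to $\{x_0=0\}$ is smooth and
strictly positive near the image of any of its regular points.
\end{proof}

\subsection{Ruling out the other two models}

\begin{proposition}\label{prop:product}
Case (P) does not occur.
\end{proposition}

\begin{proof}
Put $S^*=\ddc|z|^2$. Then $\mu^*=2S^*\wedge\ddc v$, so $T^*=S^*$ outside $J^*$.

We claim that every germ of biholomorphism $\tau=(\tau_1,\tau_2)$ preserving
$T^*$ preserves $S^*$. This is clear at points outside $J^*$. For $x\in J^*$,
the space $V_x$ contains $\C\times\{0\}$ and has real dimension at most $3$, so
it contains no other complex line. Hence, for a germ at a point of $J^*$, the
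function $\del_z\tau_2$ vanishes on $J^*$, and thus identically. Comparing the
coefficients of $dz\wedge d\bar z$ and $dz\wedge d\bar w$ in $\tau^*T^*=T^*$
then gives $|\del_z\tau_1|=1$ and $\del_w\tau_1=0$. This proves the claim.

So $S^*$ descends to a smooth form $S$ of rank one on $\Omega$. If
$\varphi:U'\to U$ is a ramified covering of degree $m$ between small open sets,
then $m^{-1}\varphi_*(S^*|_{U'})$ is a positive closed current on $U$, equal to
$S$ off the branch locus. It is at most $T$, so it gives no mass to curves.
These currents therefore glue, and extend $S$ to $\pr^2\setminus\mathcal E$ with
$0\leq S\leq T$. By Skoda's theorem \cite{skoda}, a positive closed current of
finite mass on the complement of an analytic set remains closed when extended by
zero. Thus $S$ becomes a nonzero positive closed current on $\pr^2$ with
$S\leq T$.

Local p.s.h.\ potentials of $S$ and $T-S$ are locally bounded above and have a
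continuous sum, so they are locally bounded. Hence $S\wedge S$ gives no mass to
the pluripolar set $\pr^2\setminus\Omega$. It also vanishes on $\Omega$. But on
$\pr^2$ the mass of $S\wedge S$ is the square of the mass of $S$, a
contradiction.
\end{proof}

The last model is excluded by an argument of Paley--Wiener type, which involves
no dynamics.

\begin{proposition}\label{prop:real}
No entire map $\Phi:\C^2\to\C^3$ satisfies $\|\Phi(x+iy)\|\asymp e^{\|y\|}$ for
$x,y\in\R^2$. In particular, case (R) does not occur.
\end{proposition}

\begin{proof}
Suppose that $\Phi$ exists. For $0<\varepsilon<1$ put
\[
\Psi_\varepsilon(\zeta)=e^{-\varepsilon(\zeta_1^2+\zeta_2^2)}\Phi(\zeta),
\qquad
\widehat\Psi_\varepsilon(\xi)=\int_{\R^2}\Psi_\varepsilon(x)e^{i\xi\cdot x}\,dx .
\]
By Cauchy's theorem, the Fourier transform of $x\mapsto\Psi_\varepsilon(x+iy)$
is $e^{\xi\cdot y}\widehat\Psi_\varepsilon(\xi)$. By Plancherel's formula, the
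positive measures
$\nu_\varepsilon=\varepsilon\|\widehat\Psi_\varepsilon\|^2d\xi$ satisfy
\[
\int e^{2\xi\cdot y}\,d\nu_\varepsilon(\xi)
=4\pi^2\varepsilon\int_{\R^2}\|\Psi_\varepsilon(x+iy)\|^2\,dx
\asymp e^{2\|y\|+2\varepsilon\|y\|^2},
\]
uniformly in $\varepsilon$ and $y$. Each exponential moment is thus bounded
independently of $\varepsilon$, so we may pass to the limit along a sequence
$\varepsilon\to0$. We obtain a finite positive measure $\nu$ with
\[
\int e^{2\xi\cdot y}\,d\nu(\xi)\asymp e^{2\|y\|}.
\]
The upper bound forces $\nu$ to be supported in the closed unit disc. For every
unit vector $\xi_0$, dominated convergence and the lower bound then give
\[
\nu(\{\xi_0\})=\lim_{s\to+\infty}\int e^{2s(\xi\cdot\xi_0-1)}\,d\nu(\xi)>0 .
\]
But a finite measure cannot have uncountably many atoms.
\end{proof}

\begin{remark}
Model (R) corresponds to a lamination by totally real surfaces. In the arXiv
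version of \cite{kaufmann} that case is discarded by taking the multipliers to
be real. An invariant real plane also allows a pair of complex conjugate
multipliers, and Proposition \ref{prop:real} covers this possibility.
\end{remark}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the common Green current $T$ is smooth and strictly positive on some nonempty
open set, then $f$ and $g$ are Latt\`es maps by Theorem \ref{thm:bl}.

Otherwise Proposition \ref{prop:models} applies, and Propositions
\ref{prop:product} and \ref{prop:real} leave only the spherical model. By
Proposition \ref{prop:spherical}, $f$ and $g$ are homogeneous polynomial maps of
the chart $\{x_0\neq0\}$. The restriction of $T$ to the invariant line
$\{x_0=0\}$ is the Green current of both induced maps, and it is smooth and
strictly positive on a nonempty open set. By Theorem \ref{thm:bl} with $k=1$,
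the induced maps are Latt\`es maps of $\pr^1$.
\end{proof}

\end{document}
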